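\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\res}{res}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Generalized Dunkl operators]{Generalized Dunkl operators and
Weierstra\ss{} cubic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the general solution of the functional equations of Buchstaber,
Felder and Veselov, which express the commutativity of generalized Dunkl
operators, for all irreducible finite Coxeter groups of rank at least three.
Apart from one family in type $B_n$ containing an arbitrary odd function, the
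coefficients are elliptic, trigonometric or rational up to exponential
factors. For $H_3$ and $H_4$ they are rational. The answer includes several
kinds of solutions which have no counterpart in type $A$.
\end{abstract}

\maketitle

\section{Introduction}

A commutativity condition imposed on functions of one variable often forces
them to come from a curve of arithmetic genus one. Well-known instances are
the theorem of Belavin and Drinfeld on classical $r$-matrices \cite{BD} and the
classification of integrable potentials invariant under a classical Weyl group
\cite{OOS}. In this article we prove a result of this kind for Dunkl
operators.

Let $W$ be a finite reflection group of a Euclidean space $V_\RR$, let $R$ be
a reduced root system of $W$, and put $V=V_\RR\otimes\CC$. The
\emph{generalized Dunkl operators} are
\begin{equation}\label{E:Dunkl}
\nabla_\eta=\partial_\eta+\sum_{\alpha\in R_+}(\alpha,\eta)\,
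f_\alpha\bigl((\alpha,x)\bigr)\,s_\alpha,\qquad \eta\in V.
\end{equation}
Here $s_\alpha$ is the reflection acting on functions, and $f_\alpha$ is a
non-zero germ of a meromorphic function at $0\in\CC$. The problem is to find
all families $(f_\alpha)$ for which these operators commute.

Dunkl \cite{Dunkl} discovered the solution $f_\alpha=c_\alpha/z$, where $c$ is
$W$-invariant, and Cherednik \cite{Cherednik} gave a trigonometric version.
The general ansatz (\ref{E:Dunkl}) is due to Buchstaber, Felder and Veselov
\cite{BFV}. They reduced the commutativity to a system of functional
equations. For Weyl groups they constructed elliptic solutions and determined
the $W$-invariant solutions, and in type $A$ they found the general solution.
Twisted solutions of closely related equations appear in \cite{BCS}, and
Etingof and Ma \cite{EM} attached elliptic Dunkl operators to any finite group
acting on a complex torus; see \cite{Chalykh} for a survey. To our knowledge,
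the general solution has not been known for any irreducible group outside
type $A$.

Two solutions are called equivalent if they differ by constant factors, a
rescaling of $z$ and a conjugation with an exponential function, see
Definition \ref{D:equiv}. We prove the following.

\medskip
\noindent
\emph{Let $W$ be irreducible of rank at least three. Then every solution is
equivalent to a solution of one of the following kinds.
\begin{itemize}
\item Elliptic: $W$ is a Weyl group, and each $f_\alpha$ is a meromorphic
section of a flat line bundle on an elliptic curve. Outside type $B_n$ it is a
Kronecker function.
\item Trigonometric: $W$ is a Weyl group, and each $f_\alpha$ is an exponential
times a rational function of $e^{2z}$. Outside type $B_n$ we have
$f_\alpha=e^{t_\alpha z}(\coth z+m_\alpha)$.
\item Rational: $f_\alpha=c_\alpha/z+m_\alpha$, except that for the short roots
of $B_n$ terms in $z$, $z^2$ and $z^3$ may be added.
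\item Mixed: $W$ has type $B_n$ or $F_4$, the coefficients of the long roots
are the constants $1/(\lambda,\alpha)$, and those of the short roots are odd
functions plus constants. In type $B_n$ the odd function is arbitrary. In type
$F_4$ the odd functions are Jacobi functions or their trigonometric limits.
\end{itemize}
In type $F_4$ either orbit of reflections may play the role of the long roots.
The necessary and sufficient conditions on the parameters are those of
Theorems \ref{T:ADE}, \ref{T:B}, \ref{T:F} and \ref{T:H}.}

\medskip
For general values of the parameters, the elliptic solutions are those of
\cite{BFV,EM}. The degenerate part of the answer has some unexpected features.

\medskip\noindent
$\bullet$ The short roots of $F_4$ fall into three orthogonal frames $S_1$,
$S_2$, $S_3$. If $\varepsilon_1,\varepsilon_2,\varepsilon_3$ are the values of
$\wp$ at the half-periods, then
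$$
f_\alpha=\frac{1}{(\lambda,\alpha)}\quad(\alpha\text{ long}),\qquad
f_\alpha=\sqrt{\wp(z)-\varepsilon_k}\quad(\alpha\in S_k)
$$
is a solution.

\medskip\noindent
$\bullet$ For $H_3$ and $H_4$ there is a solution
$f_\alpha=1/z+1/(\lambda,\alpha')$, where $\alpha'$ is the Galois conjugate of
$\alpha$ under $\sqrt5\mapsto-\sqrt5$.

\medskip\noindent
$\bullet$ For $D_n$ with $n\ge10$ there are rational solutions which are not
limits of elliptic ones.

\medskip
The parameters are given in closed form for all elliptic and mixed solutions,
and for all solutions in types $A$, $D$, $E$. In the other cases finitely many
constants remain, subject to explicit equations of degree at most two. We solve
these equations only in part, see Proposition \ref{P:Galois}. We do not
classify the solutions for dihedral groups other than $A_2$. The list above
does not extend to them, see Remark \ref{R:dihedral}.

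Here is the plan of the paper. Section \ref{S:equations} contains the
functional equations and some facts about root systems. In Section \ref{S:A2}
we return to the result of \cite{BFV} for $A_2$, which attaches a
Weierstra\ss{} cubic to a solution. We need it in a form that includes all
solutions coming from the singular point of the cubic. Section \ref{S:ADE}
deals with simply laced root systems. The key point of Section \ref{S:B} is
that the equation of type $B_2$ is linear in the coefficients of the short
roots, and has a four-dimensional space of solutions on each of the three kinds
of cubics. This settles type $B_n$ and, in Section \ref{S:F}, type $F_4$.
Section \ref{S:H} is devoted to $H_3$ and $H_4$, and Section \ref{S:summary}
collects the formulae.

\medskip\noindent
\emph{Notation}. We put $f_{-\alpha}(z)=-f_\alpha(-z)$, so that
(\ref{E:Dunkl}) is independent of $R_+$. A root $\alpha$ may be replaced by
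$b\alpha$ if we set $f_{b\alpha}(z)=b^{-1}f_\alpha(z/b)$. We write
$\alpha^\vee=2\alpha/(\alpha,\alpha)$. A \emph{plane} is a two-dimensional
subspace spanned by roots. A \emph{triple} consists of three roots of equal
length with sum zero. A function $f$ has \emph{multiplier}
$\chi:\Lambda\to\CC^*$ if $f(z+\omega)=\chi(\omega)f(z)$ for all $\omega$ in
the subgroup $\Lambda\subset\CC$.

\section{Functional equations}\label{S:equations}

By \cite[Theorem 3]{BFV}, the operators (\ref{E:Dunkl}) commute if and only if
\begin{equation}\label{E:BFV}
\sum_{\alpha,\beta\in R_+,\ s_\alpha s_\beta=w}
f_\alpha\bigl((\alpha,x)\bigr)\,f_\beta\bigl((s_\alpha\beta,x)\bigr)\;
\alpha\wedge\beta=0
\end{equation}
for all $w\ne1$. A \emph{solution} is a family of non-zero germs satisfying
(\ref{E:BFV}). A \emph{constant solution} is an odd function $m:R\to\CC$
satisfying (\ref{E:BFV}); here zero values are allowed.

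Each equation involves the roots of a single plane. Suppose that this plane
contains $2N$ roots. Normalize them to unit vectors $\alpha_j$, $j\in\ZZ/2N$,
numbered cyclically, and put $z_j=(\alpha_j,x)$ and $f_j=f_{\alpha_j}$. Since
$s_{\alpha_j}\alpha_{j+l}=-\alpha_{j-l}$, the equations of the plane are
\begin{equation}\label{E:dihedral}
\sum_{j\in\ZZ/N}f_j(z_j)\,f_{j+l}(-z_{j-l})=0,\qquad 0<l<N.
\end{equation}
The equations for $l$ and $N-l$ differ by a linear change of $x$, and the
equation for $l=N/2$ holds identically. So $N=2$ gives no condition. For $N=3$
the coefficients $f_1,f_2,f_3$ of a triple have to satisfy
\begin{equation}\label{E:A}
f_1(u)f_2(u+v)+f_2(v)f_3(-u)+f_3(-u-v)f_1(-v)=0,
\end{equation}
a condition which does not depend on their order. For $N=4$ we use the roots
$\pm e_i$, $\pm e_1\pm e_2$, and write $g_i=f_{e_i}$ and $f_\pm=f_{e_1\pm e_2}$.
The only equation is
\begin{equation}\label{E:B}
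g_1(x)f_+(y-x)+g_2(-x)f_+(x+y)+g_1(y)f_-(x-y)-g_2(y)f_-(x+y)=0.
\end{equation}
From now on, except in Lemma \ref{L:additive} and Remark \ref{R:dihedral},
$W$ is irreducible of rank at least three. Then $N\le5$, and $N=5$ occurs only
for $H_3$ and $H_4$.

\begin{definition}\label{D:equiv}
Two solutions are \emph{equivalent} if they are related by
$$
f_\alpha(z)\mapsto c_\alpha\,e^{(\nu,\alpha^\vee)z}f_\alpha(bz),
$$
where $c:R\to\CC^*$ is $W$-invariant, $b\in\CC^*$ and $\nu\in V$.
Multiplication by $e^{(\nu,\alpha^\vee)z}$ is called a \emph{gauge
transformation}.
\end{definition}

These maps preserve solutions. Indeed, a gauge transformation comes from
conjugating (\ref{E:Dunkl}) with $e^{(\nu,x)}$, and the only equation involving
two orbits of roots is (\ref{E:B}), which is linear in each of them.

\begin{lemma}\label{L:rational}
Let $c:R\to\CC$ be $W$-invariant and $m:R\to\CC$ odd. Then
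$f_\alpha=c_\alpha/z+m_\alpha$ satisfies (\ref{E:BFV}) if and only if $m$ is a
constant solution.
\end{lemma}

\begin{proof}
The part of (\ref{E:dihedral}) which is quadratic in $c$ vanishes by Dunkl's
theorem. The mixed part is
$\sum_j(c_jm_{j+l}/z_j-m_jc_{j+l}/z_{j-l})$. Replacing $j$ by $j+l$ in the
second summand and using $c_{j+2l}=c_j$, we see that it vanishes as well.
\end{proof}

\begin{lemma}\label{L:additive}
Let $R$ be a root system, not necessarily irreducible.
\begin{enumerate}
\item If $R$ is simply laced, an odd map $\theta$ from $R$ to an abelian group
whose sum over every triple is zero extends to a homomorphism on $\ZZ R$.
\item An odd function $\theta:R\to\CC$ which is linear on every plane is
linear.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases
$\theta(s_\alpha\beta)=\theta(\beta)-(\alpha^\vee,\beta)\theta(\alpha)$ for all
$\alpha,\beta$. Extend $\theta$ linearly from the simple roots. The set of roots
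on which this extension agrees with $\theta$ is stable under the simple
reflections, hence equal to $R$.
\end{proof}

\begin{lemma}\label{L:connected}
Let $O\subset R$ be a $W$-orbit other than the set of short roots of $B_n$.
Join two elements of $O$ if they are opposite or belong to a common triple.
The resulting graph is connected.
\end{lemma}

\begin{proof}
The orbit contains two simple roots $\alpha,\beta$ with $s_\alpha s_\beta$ of
order three. They lie in one component, which is preserved by $s_\alpha$ and
$s_\beta$. Since the Coxeter graph is a tree, every other simple reflection
fixes $\alpha$ or $\beta$. So this component is $W$-stable.
\end{proof}

\section{The equation of type $A_2$ and cubic curves}\label{S:A2}

Let $\Lambda\subset\CC$ be a lattice. A character $\chi:\Lambda\to\CC^*$ is
called \emph{non-exponential} if it is not of the form
$\omega\mapsto e^{t\omega}$. This means that the corresponding line bundle of
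degree zero on $\CC/\Lambda$ has no cohomology. In that case every entire
function with multiplier $\chi$ is zero, and the residue map on sections with a
simple pole at the origin is an isomorphism, see for instance
\cite[Section 4.1]{BK}. Thus there is a unique meromorphic function
$\varphi_\chi$ with multiplier $\chi$, with simple poles on $\Lambda$ and no
other poles, and with residue $1$ at $0$. These are the \emph{Kronecker
functions}
\begin{equation}\label{E:Kronecker}
\varphi_\chi(z)=e^{tz}\frac{\sigma(z+\lambda)}{\sigma(z)\sigma(\lambda)},
\qquad \lambda\notin\Lambda .
\end{equation}
The class of $\lambda$ in $\CC/\Lambda$ depends homomorphically on $\chi$, and
$-\varphi_\chi(-z)=\varphi_{\chi^{-1}}(z)$.

The next theorem is essentially that of \cite[Section 4]{BFV}; compare also the
scalar solutions of the associative Yang--Baxter equation in
\cite{Polishchuk}. The cases involving $1/\sinh z$ are limits of the
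trigonometric solutions of \cite{BFV}. They matter a great deal in higher rank,
so we include a proof. Its first steps follow \cite{BFV}.

\begin{theorem}\label{T:A}
Non-zero germs $f_1,f_2,f_3$ satisfy (\ref{E:A}) if and only if, up to a common
constant factor and a common rescaling of $z$, one of the following holds.
We write $T=t_1+t_2+t_3$ and $M=m_1m_2+m_2m_3+m_3m_1$.
\begin{itemize}
\item[(E)] $f_i=\varphi_{\chi_i}$ for one lattice $\Lambda$, and
$\chi_1\chi_2\chi_3=1$.
\item[(T)] $f_i=e^{t_iz}\psi_i$, where $\psi_i$ is either $\coth z+m_i$ with
$m_i\ne\pm1$, or $1/\sinh z$. The number of $\psi_i$ of the first kind is
three, one or zero. If it is three, then $T=0$ and $M=-1$. If it is one, then
$T=0$. If it is zero, then $T=\pm1$.
\item[(R)] $f_i=e^{t_iz}(c/z+m_i)$ with $c\in\{0,1\}$, $T=0$ and $M=0$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1}. Let $p_i$ be the order of $f_i$ at $0$. The leading forms of the
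three terms of (\ref{E:A}) are non-zero multiples of $u^{p_1}(u+v)^{p_2}$,
$v^{p_2}u^{p_3}$ and $(u+v)^{p_3}v^{p_1}$, and those of least degree must
cancel. If these are exactly two, say the first two, then $p_1=p_3>p_2=0$.
Otherwise all $p_i$ equal one integer $p$, and $u^{-p}$, $v^{-p}$, $(u+v)^{-p}$
are linearly dependent. Then either $p=0$, or $p=-1$ and the three residues are
equal.

The holomorphic solutions are $f_i=m_ie^{t_iz}$ with $T=M=0$, by
\cite[Section 4]{BFV}. This is (R) with $c=0$. So we may assume
$f_i=1/z+\mu_i+O(z)$. The constant term of (\ref{E:A}) at $v=0$ gives
\begin{equation}\label{E:ODE}
f_3'(z)+(\mu_1+\mu_2)f_3(z)=-f_1(-z)f_2(-z),
\end{equation}
and the same holds for permuted indices.

\smallskip\noindent
\emph{Step 2}. Put $F_i=e^{-\mu_iz}f_i$, $\check F_i(z)=F_i(-z)$ and
$\mu=\mu_1+\mu_2+\mu_3$. Then (\ref{E:ODE}) becomes
$$
(e^{\mu z}F_3)'=-\check F_1\check F_2,\qquad
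\check F_3'=\mu\check F_3+e^{\mu z}F_1F_2 .
$$
Hence
$(F_i\check F_i)'=e^{\mu z}F_1F_2F_3-e^{-\mu z}\check F_1\check F_2\check F_3$
is independent of $i$. So $F_i\check F_i=X_i-P$, where the $X_i$ are constants
and $P=z^{-2}+O(z^2)$ is even. Differentiating once more, we get
$$
F_3''=(\mu^2-F_1\check F_1-F_2\check F_2)F_3=UF_3,\qquad U=2P+k,
$$
with a constant $k$. The function $y=F_3\check F_3=X_3-P$ is a product of two
solutions of this equation. Therefore $y'''=4Uy'+2U'y$, that is,
$P'''=12PP'+4(k-X_3)P'$. The coefficient of $z^{-3}$ shows that $k=X_3$.
Integrating twice, we obtain $P'^2=4P^3-g_2P-g_3$ for some constants
$g_2,g_3$. After rescaling $z$, the function $P$ is thus the $\wp$-function of
a lattice, or $\coth^2z-\frac23$, or $z^{-2}$.

The Wronskian $Y_3=F_3'\check F_3-F_3\check F_3'$ is constant, and
$$
Y_3^2=y'^2-2y(y''-2Uy)=4X_3^3-g_2X_3-g_3,\qquad
\frac{F_3'}{F_3}=\frac12\,\frac{P'-Y_3}{P-X_3}.
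$$
So $f_3$ is determined up to an exponential factor by the point $(X_3,Y_3)$ of
the affine Weierstra\ss{} cubic. In the three cases, the points of this cubic
are
$$
\bigl(\wp(\lambda),\wp'(\lambda)\bigr),\qquad
\bigl(m^2-\tfrac23,\,2m-2m^3\bigr),\qquad (m^2,-2m^3).
$$
The functions $\sigma(z+\lambda)/\sigma(z)$, $\coth z+m$ and $1/z+m$ have the
required logarithmic derivatives, up to an additive constant. Since
$\coth z\pm1=e^{\pm z}/\sinh z$, each $f_i$ has the form stated in the theorem.

\smallskip\noindent
\emph{Step 3}. It remains to find the conditions on the parameters. In the
elliptic case (\ref{E:ODE}) gives $\chi_1\chi_2\chi_3=1$. Conversely, under
this condition the left side of (\ref{E:A}), as a function of $u$, has
multiplier $\chi_3^{-1}$. Its residues at $u=0$ and $u=-v$ vanish, so it is
zero.

In the other cases write $f_i=e^{t_iz}\psi_i$, and put $m_i=0$ if
$\psi_i=1/\sinh z$. Equations (\ref{E:ODE}) and (\ref{E:A}) read
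\begin{gather}
\psi_3'(z)+(T+m_1+m_2)\psi_3(z)=-e^{-Tz}\psi_1(-z)\psi_2(-z),\label{E:ODE2}\\
e^{Tu}\psi_1(u)\psi_2(u+v)+\psi_2(v)\psi_3(-u)
+e^{-Tv}\psi_3(-u-v)\psi_1(-v)=0.\label{E:A2}
\end{gather}
In the rational case (\ref{E:ODE2}) forces $T=0$, and then the left side of
(\ref{E:A2}) equals $M$.

In the trigonometric case we may assume that $\psi_1$ and $\psi_2$ are of the
same kind. Suppose that they are of the first kind, and let $z\to\pm\infty$
along the real axis. The left side of (\ref{E:ODE2}) has finite limits, and
$\psi_1(-z)\psi_2(-z)$ has non-zero limits. Hence $T=0$ and $\psi_3$ is of the
first kind. The left side of (\ref{E:A2}) then equals $1+M$, for arbitrary
values of the $m_i$.

Now let $\psi_1=\psi_2=1/\sinh z$. If $\psi_3=\coth z+m_3$, the left side of
(\ref{E:ODE2}) tends to $T(m_3\pm1)$, while the right side tends to zero in at
least one direction. So $T=0$, and then (\ref{E:A2}) holds for arbitrary $m_3$.
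If $\psi_3=1/\sinh z$, then (\ref{E:ODE2}) says
$e^{-Tz}=\cosh z-T\sinh z$, so $T=\pm1$. For these values (\ref{E:A2}) is the
identity $e^{\pm u}\sinh v+e^{\mp v}\sinh u=\sinh(u+v)$.
\end{proof}

Together with Lemma \ref{L:connected} this gives the following.

\begin{corollary}\label{C:orbit}
Let $(f_\alpha)$ be a solution and $O$ an orbit as in Lemma \ref{L:connected}.
The $f_\alpha$ with $\alpha\in O$ extend meromorphically to $\CC$. Either they
are all of the form $m_\alpha e^{t_\alpha z}$, or they have the same non-zero
residue at $0$ and the same set of poles, which is a discrete subgroup
$\Lambda_O\subset\CC$.
\end{corollary}

We call the orbit \emph{regular} in the first case and \emph{singular} in the
second.

\section{Simply laced root systems}\label{S:ADE}

In this section $(\alpha,\alpha)=2$ for all roots. A subset $R_0=-R_0$ of $R$
is \emph{closed} if every root which is a sum of two elements of $R_0$ lies in
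$R_0$. Such a subset is again a simply laced root system. Closed subsets enter
here much as in the classification of dynamical $r$-matrices \cite{EV}. The
exponents in (T) below are governed by conditions like those in Shi's
description of alcoves \cite{Shi}.

\begin{theorem}\label{T:ADE}
Up to equivalence, the solutions of type $A$, $D$ or $E$ are exactly the
following.
\begin{itemize}
\item[(E)] $f_\alpha=\varphi_{\chi_\alpha}$. Here $\Lambda$ is a lattice,
$\chi$ is a character of $\ZZ R\otimes\Lambda$, and all the characters
$\chi_\alpha(\omega)=\chi(\alpha\otimes\omega)$ are non-exponential.
\item[(T)] $f_\alpha=e^{2r_\alpha z}(\coth z+m_\alpha)$. Here $r_\alpha\in[0,1)$
is the fractional part of $(\xi,\alpha)$ for some $\xi\in V_\RR$, and
$$
m_\alpha=\coth(\lambda,\alpha)\ \text{ if } r_\alpha=0,\qquad
m_\alpha=-1\ \text{ if } r_\alpha\ne0,
$$
for some $\lambda\in V$ making these numbers finite.
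\item[(R)] $f_\alpha=1/z+m_\alpha$. Here $m_\alpha=1/(\lambda,\alpha)$ on a
closed subset $R_0$ on which $(\lambda,\alpha)\ne0$, and $m_\alpha=0$ outside
$R_0$.
\item[(C)] $f_\alpha=1/(\lambda,\alpha)$, where $(\lambda,\alpha)\ne0$ for all
$\alpha\in R$.
\end{itemize}
\end{theorem}

\begin{proof}
The only equations are the equations (\ref{E:A}). By Corollary \ref{C:orbit} we
may assume that all triples belong to the same case of Theorem \ref{T:A}, with
the same normalization. Case (E) follows from Lemma \ref{L:additive}(1).

In case (R) of Theorem \ref{T:A} the exponents $t_\alpha$ are linear by the same
lemma, so a gauge transformation removes them. The equation $M=0$ holds for a
triple if and only if at most one $m_i$ is non-zero, or all three are non-zero
and $\sum1/m_i=0$. So the support $R_0$ of $m$ is closed, and $1/m$ is linear on
$R_0$. Conversely, these two conditions suffice. This gives (R) and (C).

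In the trigonometric case write $f_\alpha=e^{t_\alpha z}\psi_\alpha$ as in
Theorem \ref{T:A}, and let $R_0$ be the set of roots with $\psi_\alpha$ of the
first kind. It is closed. For $\alpha\in R_0$ put
$q_\alpha=(m_\alpha+1)/(m_\alpha-1)$. The equation $M=-1$ says that the product
of the $q_\alpha$ over a triple is $1$. Hence it holds on all triples of $R_0$
if and only if $q_\alpha=e^{2(\lambda,\alpha)}$ for some $\lambda$, that is,
$m_\alpha=\coth(\lambda,\alpha)$.

The map $\nu\mapsto\sum_\beta(\nu,\beta)\beta$ is invertible. So after a gauge
transformation $\sum_{\beta\in R}t_\beta\beta=0$. The function $t$ is odd, and
pairing with a root $\alpha$ gives
$2t_\alpha=\sum_{(\beta,\alpha)=-1}t_\beta$. The roots in this sum fall into $k$
pairs, each of which forms a triple with $\alpha$. If $T_1,\dots,T_k$ are the
sums of $t$ over these triples, we obtain
$$
(k+2)\,t_\alpha=T_1+\dots+T_k .
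$$
All $T_i$ lie in $\{0,\pm1\}$, and they vanish if $\alpha\in R_0$. Hence
$t_\alpha=0$ on $R_0$, and $t_\alpha$ is real with $|t_\alpha|<1$ in general.
Put $r_\alpha=0$ on $R_0$ and $r_\alpha=(t_\alpha+1)/2\in(0,1)$ outside $R_0$.
By Theorem \ref{T:A}, the map $\alpha\mapsto r_\alpha\bmod\ZZ$ is odd and its
sum over each triple is zero. So $r_\alpha$ is the fractional part of
$(\xi,\alpha)$ for some $\xi\in V_\RR$. Since
$e^{(2r-1)z}/\sinh z=e^{2rz}(\coth z-1)$, we arrive at (T).

Conversely, for any $\xi$ the number of zeros of $r$ on a triple is three, one
or zero. The sum of $r$ over the triple is $0$ in the first case, $1$ in the
second, and $1$ or $2$ in the third. These are exactly the conditions on $T$ in
Theorem \ref{T:A}.
\end{proof}

We say that a sequence of solutions converges if all Laurent coefficients at
$0$ converge.

\begin{corollary}\label{C:nolimit}
In type $D_n$ with $n\ge10$, the solutions \emph{(R)} with
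$R_0=\{\pm e_{2i-1}\pm e_{2i}\mid1\le i\le5\}$ are not limits of solutions
equivalent to elliptic ones.
\end{corollary}

\begin{proof}
By (\ref{E:Kronecker}), a solution equivalent to an elliptic one satisfies
$f_\alpha(z)f_\alpha(-z)=c^2\bigl(\wp(\lambda_\alpha)-\wp(z)\bigr)$, where
$\lambda_{e_i\pm e_j}=\lambda_i\pm\lambda_j$ for some $\lambda_i\in\CC$. Along a
sequence with the given limit we have $g_2,g_3\to0$ and
$\wp(\lambda_\alpha)\to m_\alpha^2$. So $\wp(z)-z^{-2}$ tends to zero uniformly
on compact sets. By Hurwitz's theorem, the distance from $\lambda_\alpha$ to
$\Lambda$ stays bounded if $m_\alpha\ne0$. It tends to infinity if
$m_\alpha=0$.

Hence each of $\lambda_1,\lambda_3,\dots,\lambda_9$ stays within bounded
distance of $\frac12\Lambda$. The group $\frac12\Lambda/\Lambda$ has only four
elements. So along a subsequence the difference of two of these five numbers
stays within bounded distance of $\Lambda$. But $m$ vanishes on the
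corresponding root, a contradiction.
\end{proof}

\section{Root systems of type $B_n$}\label{S:B}

We regard (\ref{E:B}) as a linear equation for a pair $(g_1,g_2)$ of meromorphic
germs, with $f_\pm$ given. Exponential factors in $f_\pm$ can be removed by a
gauge transformation: multiplying $f_\pm$ by $e^{t_\pm z}$ amounts to
multiplying $g_1$ by $e^{(t_++t_-)z}$ and $g_2$ by $e^{(t_+-t_-)z}$.

\begin{proposition}\label{P:B}
The solutions $(g_1,g_2)$ of (\ref{E:B}) are as follows. We abbreviate
$A=m_+(a_1+a_2)+m_-(a_1-a_2)$.
\begin{itemize}
\item[(E)] Let $f_\pm=\varphi_{\chi_\pm}$ for a lattice $\Lambda$. Then $g_1$
and $g_2$ are meromorphic functions with multipliers $\chi_+\chi_-$ and
$\chi_+\chi_-^{-1}$, whose poles are simple and lie in $\frac12\Lambda$, such
that
$$
\res_pg_1=\chi_-(2p)\res_pg_2\qquad\text{for all }p\in\tfrac12\Lambda.
$$
\item[(T)] Let $f_\pm=\coth z+m_\pm$ with arbitrary $m_\pm$. Then
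$$
g_i=c\coth z+c'\tanh z+a_i+k\,(u_ie^{2z}-v_ie^{-2z}),\qquad 2(c+c')=A,
$$
where $k\in\CC$ and
\begin{align*}
u_1&=(m_++1)(m_-+1),& v_1&=(m_+-1)(m_--1),\\
u_2&=(m_++1)(m_--1),& v_2&=(m_+-1)(m_-+1).
\end{align*}
\item[(R)] Let $f_\pm=1/z+m_\pm$. Then $g_i=c/z+a_i+b_iz+d_iz^2+hz^3$, where
$$
b_1+b_2=A,\qquad d_1\mp d_2=m_\pm(b_1-b_2),\qquad 2h=m_+m_-(b_1-b_2).
$$
\item[(C)] Let $f_\pm=m_\pm\ne0$ be constant. Then $g_i=g+a_i$, where $g$ is an
arbitrary odd germ and $A=0$.
\end{itemize}
\end{proposition}

\begin{proof}
In case (C) the equation reads
$$
m_+\bigl(g_1(x)+g_2(-x)\bigr)+m_-\bigl(g_1(y)-g_2(y)\bigr)=0 .
$$
Both brackets have to be constant, and the claim follows.

In the other cases $f_\pm=1/z+\mu_\pm+O(z)$. Letting $y\to x$ and $y\to-x$ in
(\ref{E:B}), we get
\begin{align*}
g_1'(x)&=(\mu_++\mu_-)g_1(x)+f_+(2x)g_2(-x)-f_-(2x)g_2(x),\\
g_2'(-x)&=(\mu_+-\mu_-)g_2(-x)+f_+(-2x)g_1(x)+f_-(2x)g_1(-x).
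\end{align*}
Together with their images under $x\mapsto-x$, these equations form a linear
system of first order for the four functions $g_i(\pm x)$ on a punctured disc.
So the space of solutions has dimension at most four. It suffices to show that
the pairs listed are solutions and form a space of dimension at least four.

\smallskip\noindent
(E) Each $g_i$ is a section of a line bundle of degree four. The condition on
the residues depends only on the class of $p$ modulo $\Lambda$. So we impose
four linear conditions on a space of dimension eight. For such a pair and
general $y$, the left side of (\ref{E:B}) has multiplier $\chi_-$ as a function
of $x$, and at most simple poles. Its residues at $x=\pm y$ vanish. Its residue
at $p\in\frac12\Lambda$ is
$$
f_+(y-p)\res_pg_1-f_+(y+p)\res_{-p}g_2
=f_+(y-p)\bigl(\res_pg_1-\chi_-(2p)\res_pg_2\bigr)=0 .
$$
So it is entire, hence zero.

\smallskip\noindent
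(T) Put $X=e^{2x}$ and $Y=e^{2y}$. By the addition formula for $\coth$, the
terms $c\coth z+c'\tanh z+a_i$ contribute $A-2(c+c')$ to the left side of
(\ref{E:B}). The terms $u_ie^{2z}-v_ie^{-2z}$ contribute
\begin{multline*}
\bigl((m_+-1)u_1-(m_++1)v_2\bigr)X+\bigl((m_+-1)u_2-(m_++1)v_1\bigr)X^{-1}\\
+\bigl((m_--1)u_1-(m_-+1)u_2\bigr)Y+\bigl((m_--1)v_2-(m_-+1)v_1\bigr)Y^{-1},
\end{multline*}
which is zero. The four numbers $u_i,v_i$ never vanish simultaneously. So
$a_1$, $a_2$, $c$ and $k$ are independent parameters.

\smallskip\noindent
(R) For $g_i$ of the given shape, the left side of (\ref{E:B}) equals
\begin{multline*}
A-b_1-b_2+\bigl(m_+(b_1-b_2)-d_1+d_2\bigr)x+\bigl(m_-(b_1-b_2)-d_1-d_2\bigr)y\\
+\bigl(m_+(d_1+d_2)-2h\bigr)x^2+\bigl(m_-(d_1-d_2)-2h\bigr)y^2 .
\end{multline*}
It vanishes under the stated relations, which leave $c$, $a_1$, $a_2$ and
$b_1-b_2$ free.
\end{proof}

Let $R=\{\pm e_i\pm e_j,\ \pm e_i\}$ be of type $B_n$ with $n\ge3$, and put
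$g_i=f_{e_i}$. The long roots form a system of type $D_n$, where $D_3=A_3$.

\begin{theorem}\label{T:B}
Up to equivalence, a solution of type $B_n$ consists of a solution of type $D_n$
from Theorem \ref{T:ADE} and of non-zero functions $g_1,\dots,g_n$ as follows.
Conversely, all these families are solutions.
\begin{itemize}
\item[(E)] Write $f_{e_i\pm e_j}=\varphi_{\chi_i\chi_j^{\pm1}}$ with characters
$\chi_i$ of $\Lambda$. Then $g_i$ is meromorphic with multiplier $\chi_i^2$, its
poles are simple and lie in $\frac12\Lambda$, and
$c_p=\chi_i(2p)^{-1}\res_pg_i$ is independent of $i$ for each
$p\in\frac12\Lambda$.
\item[(T)] For $i<j$ put $r_\pm=r_{e_i\pm e_j}$ and $m_\pm=m_{e_i\pm e_j}$. Then
the pair $\bigl(e^{-2(r_++r_-)z}g_i,\ e^{-2(r_+-r_-)z}g_j\bigr)$ is as in
Proposition \ref{P:B}\,\emph{(T)}.
\item[(R)] $g_i=c/z+a_i+b_iz+d_iz^2+hz^3$, and the relations of Proposition
\ref{P:B}\,\emph{(R)} hold for all pairs $i<j$.
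\item[(C)] $g_i=g+a_i$, where $g$ is an arbitrary odd germ and
$(\lambda,e_i)\,a_i$ is independent of $i$.
\end{itemize}
\end{theorem}

\begin{proof}
The equations (\ref{E:BFV}) consist of those for $D_n$ and of one equation
(\ref{E:B}) for each pair $i<j$. So Theorem \ref{T:ADE} and Proposition
\ref{P:B} apply. In (E) the $\chi_i$ are obtained by extending $\chi$ to
$\ZZ^n\otimes\Lambda$. In (C) we have $m_\pm=1/(\lambda,e_i\pm e_j)$, and $A=0$
becomes $(\lambda,e_i)a_i=(\lambda,e_j)a_j$.
\end{proof}

\begin{remark}
If all $\chi_i^2$ are non-exponential, then in case (E)
$$
g_i(z)=\sum_{p\in\frac12\Lambda/\Lambda}c_p\,\chi_i(2p)\,
\varphi_{\chi_i^2}(z-p)
$$
with four free constants $c_p$. These are the known Dunkl operators of the
Inozemtsev system, see \cite{EM,Chalykh}.
\end{remark}

\section{The root system $F_4$}\label{S:F}

Let $R=L\cup S$, where $L=\{\pm e_i\pm e_j\}$ and
$S=\{\pm e_i,\ \frac12(\pm1,\pm1,\pm1,\pm1)\}$. Both orbits are root systems of
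type $D_4$. The set $2S\cup L$ is again of type $F_4$, with long roots $2S$, and
it defines the same operators. Passing to it is called \emph{exchanging the
orbits}.

The set $S$ is the union of three \emph{frames} $S_1,S_2,S_3$, each consisting
of four mutually orthogonal pairs $\pm\alpha$. The planes of type $B_2$ are
those spanned by two orthogonal roots of one frame. Every triple in $S$ meets
each frame once.

\begin{theorem}\label{T:F}
Up to equivalence and exchange of the orbits, the solutions of type $F_4$ are
exactly the following.
\begin{itemize}
\item[(E)] Let $\Lambda_L\subset\Lambda_S\subset\frac12\Lambda_L$ be lattices,
let $\Lambda_\alpha$ be the lattice belonging to the orbit of $\alpha$, and let
$\chi$ be a character of $\sum_\alpha\Lambda_\alpha\alpha^\vee\subset V$. Then
$f_\alpha=\varphi_{\chi_\alpha}$, where the characters
$\chi_\alpha(\omega)=\chi(\omega\alpha^\vee)$ of $\Lambda_\alpha$ are assumed
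non-exponential.
\item[(T)] The restriction to each of $L$ and $S$ is a gauge transform of a
solution from Theorem \ref{T:ADE}\,\emph{(T)}. In every plane of type $B_2$,
once the exponential factors of $f_\pm$ are removed, the pair $(g_1,g_2)$ is as
in Proposition \ref{P:B}\,\emph{(T)} with $c=1$ and $c'=0$.
\item[(R)] $f_\alpha=c_\alpha/z+m_\alpha\ne0$, where $c$ is $W$-invariant and
$m$ is a constant solution.
\item[(M)] $f_\alpha=1/(\lambda,\alpha)$ on $L$. On the short roots, either
$f_\alpha=\varphi_{\chi_k}$ for $\alpha\in S_k$, where $\chi_1,\chi_2,\chi_3$ are
the three characters of order two of a lattice; or $f_\alpha=1/\sinh z$ on two
frames and $f_\alpha=\coth z+m_\alpha$ on the third, where
$(\lambda,\alpha)m_\alpha$ is constant on that frame.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Both orbits are singular}. By Proposition \ref{P:B} the groups of poles
satisfy $\Lambda_S\subset\frac12\Lambda_L$. After exchanging the orbits, the long
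roots have the group of poles $2\Lambda_S$. So the same argument gives
$\Lambda_L\subset\Lambda_S$. In particular, the two groups have the same rank.

If this rank is zero, we may assume $f_\alpha=1/z+m_\alpha$ on $L$. By
Proposition \ref{P:B} the coefficients of the short roots are Laurent
polynomials, so they have no exponential factor. Lemma \ref{L:rational} gives
(R).

If the rank is one, then $\Lambda_S=\Lambda_L$ or $2\Lambda_S=\Lambda_L$.
Exchanging the orbits and rescaling $z$, we may assume that both groups are
$\pi i\ZZ$. Theorem \ref{T:ADE} and Proposition \ref{P:B} give (T).

If the rank is two, we may assume $f_\alpha=\varphi_{\chi_\alpha}$, where
$\chi_\alpha$ is a character of $\Lambda_\alpha$. The residue of $f_\alpha$ at
$p\in\Lambda_\alpha$ is $\chi_\alpha(p)$. So by Proposition \ref{P:B}, equation
(\ref{E:B}) is equivalent to
$$
\chi_{e_1}=\chi_+\chi_-,\quad \chi_{e_2}=\chi_+\chi_-^{-1}\ \text{ on }
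\Lambda_L,\qquad
\chi_{e_1}(p)=\chi_-(2p)\chi_{e_2}(p)\ \text{ for }p\in\Lambda_S .
$$
These conditions, together with those for the triples, say precisely that
\begin{equation}\label{E:characters}
\chi_{s_\alpha\beta}(\omega)=\chi_\beta(\omega)\,
\chi_\alpha\bigl(-(\alpha,\beta^\vee)\omega\bigr)
\qquad(\alpha,\beta\in R,\ \omega\in\Lambda_\beta).
\end{equation}
Since $(s_\alpha\beta)^\vee=\beta^\vee-(\alpha,\beta^\vee)\alpha^\vee$, they hold
for the characters in (E). Conversely, assume (\ref{E:characters}). The direct
sum of the groups $\Lambda_\alpha\alpha^\vee$ over the simple roots is
$W$-stable, so it equals $\sum_\alpha\Lambda_\alpha\alpha^\vee$. Define $\chi$ on
it by the $\chi_\alpha$ with $\alpha$ simple. By (\ref{E:characters}), the set of
roots $\beta$ with $\chi_\beta(\omega)=\chi(\omega\beta^\vee)$ for all $\omega$
is stable under the simple reflections. So it is all of $R$.

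\smallskip\noindent
\emph{One of the orbits is regular}. We may assume that it is $L$ and that
$f_\alpha=1/(\lambda,\alpha)$ on $L$. As in Theorem \ref{T:B}\,(C), the equations
(\ref{E:B}) are equivalent to
\begin{equation}\label{E:frames}
f_\alpha=h_k+m_\alpha,\qquad(\lambda,\alpha)\,m_\alpha=\kappa_k
\qquad(\alpha\in S_k),
\end{equation}
with odd functions $h_k$ and constants $\kappa_k$. If $S$ is regular too, then
$f_\alpha$ is a multiple of an exponential and has constant even part. So it is
constant, and we are in case (R).

Let $S$ be singular, normalized as in Theorem \ref{T:A}. By Step 2 of the proof
of that theorem, $h_k^2=m_\alpha^2-f_\alpha(z)f_\alpha(-z)$ differs from $P$ by
a constant. Since $h_k$ is meromorphic on $\CC$, the function $h_k^2$ has no
simple zeros. If $P=z^{-2}$, this forces $h_k=1/z$, which is case (R). If
$P=\wp$, it forces $h_k=\varphi_{\chi_k}$ with $\chi_k$ of order two. Comparing
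residues, we see that $f_\alpha$ has multiplier $\chi_k$, so $m_\alpha=0$. The
condition $\chi_1\chi_2\chi_3=1$ means that the $\chi_k$ are distinct. This is
the first family in (M).

If $P=\coth^2z-\frac23$, then each $h_k$ is $\coth z$ or $1/\sinh z$. Comparing
residues, we see that $f_\alpha(z+\pi i)=\pm f_\alpha(z)$ accordingly, and that
$m_\alpha=0$ in the second case. By (\ref{E:ODE}) the product of the three signs
is $1$. So $\coth z$ occurs for one frame or for all three. For one frame,
(\ref{E:A}) holds for arbitrary $m_\alpha$, and we get the second family in (M).

It remains to exclude the case $h_1=h_2=h_3=\coth z$. Choose $\alpha\in S_1$ with
$a=(\lambda,\alpha)\ne0$. It lies in four triples $(\alpha,\beta,\gamma)$ with
$\beta\in S_2$. The four numbers $b=(\lambda,\beta)$ are distinct, because the
differences of the roots $\beta$ are long roots. For each of these triples
(\ref{E:A}) says $1+m_\alpha m_\beta+m_\beta m_\gamma+m_\gamma m_\alpha=0$.
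Multiplying by $(\lambda,\alpha)(\lambda,\beta)(\lambda,\gamma)$ and using
(\ref{E:frames}), we get
$$
-ab(a+b)-\kappa_1\kappa_2(a+b)+\kappa_2\kappa_3\,a+\kappa_3\kappa_1\,b=0 .
$$
This is an equation of degree two in $b$ with four different roots, a
contradiction.
\end{proof}

\section{Non-crystallographic groups}\label{S:H}

Let $R$ be of type $H_3$ or $H_4$, realized by unit vectors with coordinates in
$\mathbb{Q}(\sqrt5)$. We denote Galois conjugation by a prime and put
$\tau=2\cos(\pi/5)$, so that $\tau'=1-\tau$. A plane with $N=5$ is called
\emph{pentagonal}. Its roots satisfy $\alpha_{j-1}+\alpha_{j+1}=\tau\alpha_j$.

\begin{theorem}\label{T:H}
Up to a gauge transformation, the solutions of type $H_3$ and $H_4$ are exactly
the families $f_\alpha=c/z+m_\alpha\ne0$, where $c\in\CC$ and $m$ is a constant
solution.
\end{theorem}

\begin{proof}
There is a single orbit of roots. Suppose that it is singular, with group of
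poles $\Lambda$, and let $\omega\in\Lambda$. Consider (\ref{E:dihedral}) for a
pentagonal plane and $l=1$. Only the terms $f_0(z_0)f_1(-z_{-1})$ and
$f_1(z_1)f_2(-z_0)$ have a pole along the line $z_0=\omega$, and on this line
$-z_{-1}=z_1-\tau\omega$. Taking residues, we find that $f_1(z-\tau\omega)$ is a
non-zero multiple of $f_1(z)$. So $\tau\omega\in\Lambda$. Hence $\Lambda$ is
stable under multiplication by $\tau-1\in(0,1)$. Being discrete, it is zero.

Thus in all cases $f_\alpha=e^{t_\alpha z}(c/z+m_\alpha)$. The $j$-th term of the
same equation is a non-zero rational function times $e^{\ell_j}$, where
$\ell_j=t_jz_j-t_{j+1}z_{j-1}$. We have
$$
\ell_j-\ell_{j+1}=\delta_jz_j,\qquad \delta_j=t_j-\tau t_{j+1}+t_{j+2}.
$$
Exponentials of distinct linear forms are linearly independent over the rational
functions. So each of the five forms $\ell_j$ coincides with another one. Any
two of the $z_j$, $0\le j\le4$, are linearly independent, so $\ell_j=\ell_{j+2}$
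implies $\delta_j=\delta_{j+1}=0$. Therefore each $\ell_j$ equals one of its two
neighbours, and at most two of the five numbers $\delta_j$ are non-zero. Now
$\sum_j\delta_jz_j=0$ shows that all of them vanish.

So $t$ is linear on every pentagonal plane. It is linear on the planes of type
$A_2$ by Theorem \ref{T:A}. By Lemma \ref{L:additive}(2) it can be removed by a
gauge transformation, and Lemma \ref{L:rational} completes the proof.
\end{proof}

\begin{proposition}\label{P:Galois}
The constant solutions of type $H_3$ and $H_4$ without zero values are exactly
$m_\alpha=1/(\lambda,\alpha)$ and $m_\alpha=1/(\lambda,\alpha')$, where
$\lambda\in V$ is such that no denominator vanishes.
\end{proposition}

\begin{proof}
The equations for $m$ are $\sum_jm_jm_{j+l}=0$. For $m_\alpha=1/(\lambda,\alpha)$
they hold by Dunkl's theorem. They are identities of rational functions of
$\lambda$ over $\mathbb{Q}(\sqrt5)$, and Galois conjugation gives the second
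family.

Conversely, put $x_\alpha=1/m_\alpha$. The sum of $x$ over every triple is zero.
Each pentagonal plane lies in a subsystem of type $H_3$, whose roots are the
vertices of an icosidodecahedron. Let $p_k$, $k\in\ZZ/5$, be the vertices of a
pentagonal face parallel to the plane. Its diagonals $p_{k+2}-p_k$ have length
one. Up to order and a common sign, they are the roots $\alpha_{2k}$ of the
plane. So the numbers $a_k=x_{\alpha_{2k}}$ have sum zero, and we can write
$a_k=\sum_{j=1}^4u_j\zeta^{jk}$ with $\zeta=e^{2\pi i/5}$.

After multiplication by $\prod a_k$, the equations of the plane become
$\sum a_{k-1}a_ka_{k+1}=0=\sum a_{k-2}a_ka_{k+2}$. These sums equal
$5(\tau'U_1+\tau U_2)$ and $5(\tau U_1+\tau'U_2)$, where
$$
U_1=u_1^2u_3+u_4^2u_2,\qquad U_2=u_2^2u_1+u_3^2u_4 .
$$
So $U_1=U_2=0$. If no $u_j$ vanishes, put $\rho=-u_4/u_1$. Then $u_3=-\rho^2u_2$
and $\rho^5=1$, and $a_k=0$ for $\zeta^{2k}=\rho$, which is impossible. Hence
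some $u_j$ vanishes, and it follows that $u_2=u_3=0$ or $u_1=u_4=0$. In the first
case $x_\alpha$ is linear in $\alpha$ on the plane, and in the second it is
linear in $\alpha'$. Thus $x_{\alpha_{j-1}}+x_{\alpha_{j+1}}=\kappa\,x_{\alpha_j}$
for all $j$, where $\kappa=\tau$ or $\kappa=\tau'$ accordingly.

Two pentagonal planes with a common root span a subsystem of type $H_3$. In
suitable coordinates the common root is $(1,0,0)$, and its neighbours in the two
planes are
$$
\beta_\pm=\tfrac12(\tau,\pm1,\pm\tau^{-1}),\qquad
\gamma_\pm=\tfrac12(\tau,\pm1,\mp\tau^{-1}).
$$
Both $\beta_+-\gamma_-$ and $\gamma_+-\beta_-$ equal the root $(0,1,0)$. Hence
$x_{\beta_+}+x_{\beta_-}=x_{\gamma_+}+x_{\gamma_-}$, and the two planes have the
same $\kappa$.

Any two pentagonal planes are connected by a chain of such pairs. Indeed, $W$
permutes these planes transitively, and every simple reflection maps the standard
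one to a plane having a root in common with it. So $\kappa$ is the same for all
of them. It remains to apply Lemma \ref{L:additive}(2) to $R$ or to its conjugate
$R'$.
\end{proof}

\begin{remark}\label{R:dihedral}
For dihedral groups there are solutions with polynomial parts of arbitrarily
large degree. Let $d\ge1$, $N\ge2d+2$ and $\epsilon=e^{\pi i/N}$. We claim that
$$
f_j(z)=\frac1z+\epsilon^{(d+1)j}z^d
$$
satisfies (\ref{E:dihedral}). The products of the two polar terms cancel by
Dunkl's theorem. The mixed terms add up to
$$
\sum_j\epsilon^{(d+1)(j+l)}\,\frac{(-z_{j-l})^d-z_{j+l}^d}{z_j}.
$$
Each fraction is a form of degree $d-1$ in $z_{j\pm l}$, because
$z_{j-l}+z_{j+l}=2\cos(\pi l/N)\,z_j$. Write $z_j=\epsilon^{-j}u+\epsilon^jv$. Then
both the mixed terms and the products of the two polynomial terms depend on $j$
through the powers $\epsilon^{2kj}$ with $1\le k\le2d+1<N$. So their sums over
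$j\in\ZZ/N$ vanish.
\end{remark}

\section{Summary}\label{S:summary}

We collect the formulae for the coefficients of a commuting family
(\ref{E:Dunkl}) of rank at least three. They are given up to equivalence and, in
type $F_4$, up to exchange of the orbits. Every singular orbit other than the
short roots of $B_n$ determines a Weierstra\ss{} cubic.

\medskip\noindent
$\bullet$ A smooth cubic occurs only for Weyl groups. It gives
$$
f_\alpha(z)=e^{t_\alpha z}\,
\frac{\sigma(z+\lambda_\alpha)}{\sigma(z)\,\sigma(\lambda_\alpha)},
$$
where the multipliers come from a single character of a lattice in $V$. In type
$F_4$ the period lattices of the two orbits have relative index $1$, $2$ or $4$.
In type $B_n$ the coefficients of the short roots may have simple poles at all
four points of $\frac12\Lambda/\Lambda$.

\medskip\noindent
$\bullet$ A nodal cubic occurs only for Weyl groups. It gives
$$
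f_\alpha(z)=e^{t_\alpha z}(\coth z+m_\alpha).
$$
In types $A$, $D$, $E$ the exponents are twice the fractional parts of
$(\xi,\alpha)$ for a real vector $\xi$. In type $B_n$ the coefficients of the
short roots are exponentials times combinations of $\coth z$, $\tanh z$, $1$ and
$e^{\pm2z}$.

\medskip\noindent
$\bullet$ The cuspidal cubic occurs for all groups. It gives
$$
f_\alpha(z)=\frac{c_\alpha}{z}+m_\alpha ,
$$
with additional terms of degree at most three for the short roots of $B_n$.
Outside type $B_n$, the constants $m_\alpha$ themselves form a constant solution.
For $H_3$ and $H_4$ this formula, with $c_\alpha=0$ allowed, gives all solutions.

\medskip\noindent
$\bullet$ If the long roots form a regular orbit, their coefficients are
$1/(\lambda,\alpha)$. In type $B_n$ the short roots then carry an arbitrary odd
function, and this is the only case in which a solution depends on infinitely
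many parameters. In type $F_4$ they carry $c/z+m_\alpha$, or the three functions
$\sqrt{\wp(z)-\varepsilon_k}$, or the functions $1/\sinh z$, $1/\sinh z$ and
$\coth z+m_\alpha$.

\end{document}
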